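\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cyc}{c}
\DeclareMathOperator{\infs}{inf_s}
\DeclareMathOperator{\sups}{sup_s}
\DeclareMathOperator{\SC}{SC}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cycling preserves convexity in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zheng's theorem that, in a Garside group,
the recurrence set of the cycling operation of any order is convex:
the elements conjugating a given element into this set are closed
under greatest common divisors. The proof rests on the observation
that the image of a convex set under cycling is convex, and it does
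not use the transport map. The same argument applies to ultra summit
sets and to sets of sliding circuits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the work of Garside \cite{Gar}, the conjugacy problem in braid
groups, and later in Garside groups \cite{DP}, has been solved by
computing a finite subset of each conjugacy class. The computation is
organized around a property known as convexity: if $u$ and $v$
conjugate an element into the subset, then so does their greatest
common divisor. Franco and Gonz\'alez-Meneses \cite{FG} proved this
for the super summit set of \cite{EM}, and Gebhardt \cite{Geb} for the
ultra summit set. Zheng \cite{Zh} introduced a cycling operation of
each order $q\in\Z$ and proved that its recurrent elements form a
convex set. This theorem, \cite[Theorem 3.3]{Zh}, contains the two
earlier ones and is the basis of his refined summit set.

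Convexity of the super summit set comes down to a pair of
inequalities. Recurrence conditions have needed more, and the proofs
we know all follow Gebhardt's plan. One transports a conjugating
element along a cycling orbit and shows that transport preserves
greatest common divisors. One then shows that the iterated transports
stay in a finite set and that transport is suitably injective.
It follows that a conjugator between recurrent elements is itself
periodic under transport, and a common period for $u$ and $v$ finishes
the proof. This plan is followed in \cite[Section 2]{Geb} and
\cite[Section 4]{Zh}, for cyclic sliding in \cite[Section 3]{GG}, and
for the swap operation, which is cycling of order zero, in
\cite[Section 4]{GM}.

In this article we show that the orbits of conjugators need not be
studied at all. A single cycling step takes every convex set onto a
convex set. The interval between two powers of the Garside element is
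finite, convex and stable under cycling, and its recurrent elements
are what remains of it after sufficiently many steps. Hence they form
a convex set. The complete argument is in Section \ref{sec:image}; it
uses only the lattice order of the group and the finiteness of its
intervals.

The other theorems of \cite[Section 3]{Zh} are derived in Section
\ref{sec:refined}. In Section \ref{sec:application} the argument is
applied to a family of operations which includes cyclic sliding on a
super summit set. Remark \ref{rem:credit} identifies the ingredients
taken from earlier work.

\tableofcontents

\section{Notations and basic facts}\label{sec:garside}

Let $G$ be a Garside group with Garside monoid $M$, Garside element
$\Delta$ and finite set of simple elements $S$. For the definitions
see \cite{DP,Deh} or \cite[Section 2.1]{GG}. Our notation is that of
\cite{Zh}. Thus $x\prec y$ means $x^{-1}y\in M$, equality being
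allowed, and $x\wedge y$ is the greatest lower bound for this order.
We write $x^u=u^{-1}xu$ and $\tau(x)=x^\Delta$, and $C(x)$ is the
conjugacy class of $x$. For $a,b\in\Z$ put
$$I_{a,b}=\{y\in G\mid \Delta^a\prec y\prec\Delta^b\},$$
so that $S=I_{0,1}$.

We take the following standard facts for granted. The main theorem
requires only the first two.
\begin{enumerate}
\item The relation $\prec$ is a lattice order on $G$. For all $g\in G$
and $k\in\Z$, the map $w\mapsto gw\Delta^k$ is a lattice automorphism.
In particular, so is $\tau$.
\item Each $I_{a,b}$ is finite, and each finite subset of $G$ is
contained in some $I_{a,b}$. In particular, all intervals of
$(G,\prec)$ are finite.
\item Some positive power of $\Delta$ is central. If
$u\in M\setminus\{1\}$ then $u\wedge\Delta\neq1$.
\end{enumerate}

Call a subset $Y\subset G$ {\em convex} if, for all $x,u,v\in G$,
$$x^u,x^v\in Y\quad\Longrightarrow\quad x^{u\wedge v}\in Y.$$
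Conjugacy classes are convex, and so are intersections of convex sets.

The integers $\inf y$ and $\sup y$ are the largest $a$ and the
smallest $b$ with $y\in I_{a,b}$. Let $\infs x$ be the maximum of
$\inf$ on $C(x)$, and $\sups x$ the minimum of $\sup$. The {\em super
summit set} of $x$ is
$$C^s(x)=C(x)\cap I_{\infs x,\,\sups x}.$$
{\em Cycling} and {\em cyclic sliding} conjugate an element $y$ by
\begin{equation}\label{eq:classical}
  y\Delta^{-\inf y}\wedge\Delta
  \qquad\text{and}\qquad
  y\Delta^{-\inf y}\wedge y^{-1}\Delta^{\sup y}\wedge\Delta,
\end{equation}
respectively. Their periodic points in $C^s(x)$ form the {\em ultra
summit set} $C^u(x)$ and the {\em set of sliding circuits} $\SC(x)$.
(In \cite{GG} the latter set consists of the periodic points of
sliding in all of $C(x)$; these lie in $C^s(x)$ by
\cite[Corollary 3.9]{GG}.) We record the following result for
comparison. It is not used below, and is recovered in Section
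\ref{sec:application}.

\begin{thm}[\cite{FG,Geb,GG}]\label{thm:known}
The sets $C^s(x)$, $C^u(x)$ and $\SC(x)$ are convex.
\end{thm}

\section{Definitions and main results}\label{sec:cycling}

For $q\in\Z$, Zheng's {\em cycling operation of order $q$} and its
{\em recurrence set} are
$$\cyc_q(y)=y^{y\wedge\Delta^q},\qquad
  G_q=\{y\in G\mid \cyc_q^N(y)=y\text{ for some }N>0\}.$$
Since $\tau$ preserves $\wedge$ and fixes $\Delta$, it commutes with
$\cyc_q$ and maps each of the sets $G_q$ and $I_{a,b}$ onto itself.

The main theorem, proved in the next section, is the following.

\begin{thm}[{\cite[Theorem 3.3]{Zh}}]\label{thm:main}
For every $q\in\Z$ the set $G_q$ is convex. Moreover,
$\cyc_q(G_p)\subset G_p$ for all $p,q\in\Z$.
\end{thm}

Its two companions concern the refined summit set
$$C^*(x)=C(x)\cap\bigcap_{q\in\Z}G_q.$$
The first places this set inside the super summit set.

\begin{thm}[{\cite[Theorem 3.2]{Zh}}]\label{thm:summit}
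Let $x\in G_q$. If $q\leq\infs x$ then $q\leq\inf x$, and if
$q\geq\sups x$ then $q\geq\sup x$.
\end{thm}

\begin{cor}\label{cor:star}
The set $C^*(x)$ is a nonempty convex subset of $C^s(x)$, and each
$\cyc_q$ permutes it.
\end{cor}

The second justifies computing $C^*(x)$ one trajectory at a time. For
$y\in C^*(x)$, the {\em trajectory} $T(y)$ is the set of images of $y$
under all finite compositions of the operations $\cyc_q$, $q\in\Z$.
Let $A(y)$ be the set of $\prec$-minimal elements among the
$u\in S\setminus\{1\}$ with $y^u\in C^*(x)$.

\begin{thm}[{\cite[Theorems 3.6 and 3.7]{Zh}}]\label{thm:graph}
Let $x_1,x_2\in C^*(x)$.
\begin{enumerate}
\item One can pass from $x_1$ to $x_2$ by finitely many steps
$y\to y^u$ with $y\in C^*(x)$ and $u\in A(y)$.
\item If $T(x_1)=T(x_2)$ and $u_1\in A(x_1)$, then
$T(x_1^{u_1})=T(x_2^{u_2})$ for some $u_2\in A(x_2)$.
\end{enumerate}
\end{thm}

\section{Images of convex sets}\label{sec:image}

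\begin{lem}\label{lem:basic}
Two elementary properties of convexity.
\begin{enumerate}
\item Each $I_{a,b}$ is convex.
\item If $Y$ is convex and $\tau(Y)=Y$, then $\cyc_q(Y)\subset Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $x^w\in I_{a,b}$ if and only if
$w\Delta^a\prec xw\prec w\Delta^b$, and each of the three terms
preserves $\wedge$ as a function of $w$.

(2) If $y\in Y$ then $y^y=y$ and $y^{\Delta^q}=\tau^q(y)$ lie in $Y$,
hence so does $y^{y\wedge\Delta^q}$.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop:image}
If $Y\subset G$ is convex, then so is $\cyc_q(Y)$.
\end{prop}

\begin{proof}
Fix $x\in G$ and define $F\colon G\to G$ by
\begin{equation}\label{eq:F}
  F(w)=xw\wedge w\Delta^q=w\,(x^w\wedge\Delta^q).
\end{equation}
The first expression shows that $F$ preserves $\wedge$, and the second
that $x^{F(w)}=\cyc_q(x^w)$.

Suppose $x^u,x^v\in\cyc_q(Y)$. Write $x^u=\cyc_q(y)$ with $y\in Y$,
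and put $u'=u(y\wedge\Delta^q)^{-1}$. Then $x^{u'}=y\in Y$, so
$F(u')=u$ by \eqref{eq:F}. In the same way $v=F(v')$ with
$x^{v'}\in Y$. Since $Y$ is convex,
\[
  x^{u\wedge v}=x^{F(u'\wedge v')}
  =\cyc_q(x^{u'\wedge v'})\in\cyc_q(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x^u,x^v\in G_q$, and choose $I=I_{a,b}$ containing both. By Lemma
\ref{lem:basic} and Proposition \ref{prop:image},
$$I\supset\cyc_q(I)\supset\cyc_q^2(I)\supset\cdots$$
is a descending chain of finite convex sets. Let $P$ be its eventual
value. The elements $x^u$ and $x^v$ are periodic, so they lie in every
term, and therefore $x^{u\wedge v}\in P$. Now $\cyc_q$ maps the finite
set $P$ onto itself, so it permutes $P$, and $P\subset G_q$. Thus
$G_q$ is convex.

The second assertion is Lemma \ref{lem:basic}(2) for $Y=G_p$.
\end{proof}

\begin{rem}\label{rem:credit}
Lemma \ref{lem:basic}(1) is the convexity of super summit sets
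\cite{FG}, stated for an arbitrary interval. The argument for Lemma
\ref{lem:basic}(2) is the one Zheng uses for $G_p$. Identity
\eqref{eq:F} also occurs in his work: his pushforward, a version of
Gebhardt's transport, is $(x\wedge\Delta^q)^{-1}F(w)$, and the two
properties of $F$ used above correspond to
\cite[Lemma 4.1(1),(5)]{Zh}. The end of the proof in
\cite[Section 2]{Geb} also steps backwards along closed orbits, but
relies on the periodicity of transport to do so.

What we add is Proposition \ref{prop:image} and the passage to the
eventual image. They replace the periodicity criterion
\cite[Proposition 4.4]{Zh}, together with the bounds on transports and
the injectivity statement on which it rests.
\end{rem}

\section{The refined summit set}\label{sec:refined}

The arguments of this section are close to those of \cite{Zh}, with
the map $F$ of \eqref{eq:F} taking the place of the pushforward. We
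include them so that all the results of Section \ref{sec:cycling} are
proved here.

\begin{proof}[Proof of Theorem \ref{thm:summit}]
For the first assertion put
$$f(w)=F(w)\Delta^{-q}=w\wedge xw\Delta^{-q}.$$
This map preserves $\prec$ and satisfies $f(w)\prec w$, with equality
exactly when $\inf x^w\geq q$. As $q\leq\infs x$, it has a fixed point
$u$. Multiplying $u$ on the right by a power of $\Delta$, we may assume
$u\prec1$. The decreasing sequence $f^n(1)$ then stays in the finite
interval between $u$ and $1$, so $f^n(1)$ is fixed by $f$ for all large
$n$. Since $x^{f^n(1)}=\tau^{-nq}\cyc_q^n(x)$, we obtain
$\inf\cyc_q^n(x)\geq q$ for all large $n$. Now choose such an $n$ with
$\cyc_q^n(x)=x$.

For the second assertion repeat the argument with
$f(w)=x^{-1}F(w)=w\wedge x^{-1}w\Delta^q$. Here $f(w)=w$ exactly when
$\sup x^w\leq q$, and $x^{f^n(1)}=\cyc_q^n(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:star}]
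By Theorem \ref{thm:main}, $C^*(x)$ is convex and stable under each
$\cyc_q$. All its points are periodic, so $\cyc_q$ permutes it. Theorem
\ref{thm:summit} with $q=\infs x$ and $q=\sups x$ gives
$C^*(x)\subset C^s(x)$.

To find an element of $C^*(x)$, choose $I=I_{a,b}$ containing $x$. On
$I$ we have $\cyc_q=\tau^q$ for $q\leq a$ and $\cyc_q=\id$ for
$q\geq b$, so $I\subset G_q$ for these $q$. For each of the finitely
many remaining $q$ in turn, apply $\cyc_q$ until the element lies in
$G_q$. The element stays in $I$, and by Theorem \ref{thm:main} it stays
in every $G_p$ already reached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Consider the poset $V=\{w\in G\mid x^w\in C^*(x)\}$, which is closed
under $\wedge$ and under right multiplication by $\Delta^{\pm1}$. Let
$w\in V$. If $wu\in V$ with $u\in M\setminus\{1\}$, then
$w(u\wedge\Delta)=wu\wedge w\Delta\in V$ and $u\wedge\Delta\neq1$. So
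the minimal such $u$ are simple, and
\begin{equation}\label{eq:cover}
  u\in A(x^w)\quad\Longleftrightarrow\quad
  \text{$wu$ covers $w$ in $V$}.
\end{equation}

(1) Write $x_i=x^{w_i}$. Multiplying $w_2$ by a central power of
$\Delta$, we may assume $w_1\prec w_2$. By \eqref{eq:cover}, a maximal
chain in the finite interval of $V$ between $w_1$ and $w_2$ gives the
required steps.

(2) Fix $q$. As $\cyc_q$ permutes $C^*(x)$, we have $F(V)\subset V$,
and the construction of $u'$ in Proposition \ref{prop:image} shows that
$F(V)=V$. If $w,w'\in V$ and $F(w)=F(w')$, then
$\cyc_q(x^w)=\cyc_q(x^{w'})$, so $x^w=x^{w'}$, and $w=w'$ by
\eqref{eq:F}. Thus $F$ is a bijection of $V$ preserving $\wedge$,
hence an order automorphism of $V$.

Let $y=x^w\in C^*(x)$ and $u\in A(y)$. By \eqref{eq:cover}, the element
$\bar u=F(w)^{-1}F(wu)$ belongs to $A(\cyc_q(y))$. Moreover
$\cyc_q(y)^{\bar u}=x^{F(wu)}=\cyc_q(y^u)$, which has the same
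trajectory as $y^u$ because $y^u\in G_q$. Since $x_2\in T(x_1)$,
finitely many such steps, for suitable orders $q$, lead from
$(x_1,u_1)$ to the required pair $(x_2,u_2)$.
\end{proof}

\section{Other applications}\label{sec:application}

\subsection{Meets of several terms}

The proof in Section \ref{sec:image} does not depend on the conjugator
having just two terms. For a finite nonempty set $E\subset\Z^2$ put
$$\kappa_E(y)=\bigwedge_{(i,j)\in E}y^i\Delta^j,\qquad
  \cyc_E(y)=y^{\kappa_E(y)},$$
and let $G_E$ be the set of periodic points of $\cyc_E$. The choice
$E=\{(p,0),(0,q)\}$ gives the cycling operation of order $(p,q)$ of
\cite[Section 7.2]{Zh}.

\begin{thm}\label{thm:general}
Each $G_E$ is convex and is mapped into itself by every $\cyc_{E'}$.
\end{thm}

\begin{proof}
The operation $\cyc_E$ commutes with $\tau$. Lemma \ref{lem:basic}(2)
holds for it because $y^{y^i\Delta^j}=\tau^j(y)$. In Proposition
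\ref{prop:image}, replace \eqref{eq:F} by
$$F(w)=\bigwedge_{(i,j)\in E}x^iw\Delta^j=w\,\kappa_E(x^w)$$
and take $u'=u\,\kappa_E(y)^{-1}$. The proof of Theorem \ref{thm:main}
then applies unchanged.
\end{proof}

\subsection{Ultra summit sets and sliding circuits}

\begin{proof}[Proof of Theorem \ref{thm:known}]
Put $a=\infs x$ and $b=\sups x$. By Lemma \ref{lem:basic} and the
preceding proof, $C^s(x)=C(x)\cap I_{a,b}$ is convex and stable under
every $\cyc_E$. On this set, by \eqref{eq:classical}, cycling and
cyclic sliding coincide with $\cyc_E$ and $\cyc_{E'}$, where
$$E=\{(1,-a),(0,1)\},\qquad E'=E\cup\{(-1,b)\}.$$
Hence $C^u(x)=C^s(x)\cap G_E$ and $\SC(x)=C^s(x)\cap G_{E'}$, and both
are convex by Theorem \ref{thm:general}.
\end{proof}

\end{document}
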